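\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Golden-mean law for the noise-induced diffusion of chiral quantum walks in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study one-dimensional (1D) discrete-time quantum walks (QWs) with chiral symmetry whose coins are random in space and, weakly, in time. Without temporal noise, such a QW is critical at the quasienergies $\pm\pi/2$. We prove that this criticality controls the long-time transport of the noisy QW. For noise of strength $\ep\to0$, the diffusion constant is $\ep[\ln(1/\ep)]^{(3-\sqrt5)/2}$, up to powers of $\ln\ln(1/\ep)$. It thus exceeds the order $\ep$ known for localized systems by a diverging factor, whose exponent is independent of the distribution of the static disorder. The exponent is set by the density of bottlenecks in a network of long resonant bonds.
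\end{abstract}

\maketitle

\section{introduction}

A discrete-time quantum walk (QW)\cite{Aharonov} moves a particle with an internal degree of freedom by repeating a local unitary step. It is among the simplest systems in which topology,\cite{Kitagawa} disorder, and decoherence can be controlled separately. In one dimension (1D), with internal states $|R\rangle$ and $|L\rangle$, the step consists of the coin
\begin{equation}
C(\theta)\equiv\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}
\end{equation}
and the shift $S|n,R\rangle=|n+1,R\rangle$, $S|n,L\rangle=|n-1,L\rangle$, where $n\in\mathbb Z$. The QW with static disorder, and the $t$th step of the QW with additional noise, are given by
\begin{equation}
U\equiv S\bigoplus_n C(\theta_n),\qquad
U_t\equiv S\bigoplus_n C(\theta_n+\varphi_{n,t}).
\end{equation}
The spectrum of $U$ is written as $e^{i\omega}$.

Obuse and Kawakami\cite{OK} found, from symmetry arguments and numerics, that $U$ escapes complete localization through Anderson transitions at $\omega=\pm\pi/2$. Later work related these transitions to off-diagonal disorder and to topological phase boundaries.\cite{Zhao,Rakovszky} Field theory predicts that the critical states spread over a distance $\ln^2t$,\cite{BAK,Bagrets} and a signature of these states has been observed with photons.\cite{Barkhofen} For chiral chains there are proofs of the Dyson singularity\cite{KV} and of localization away from the critical energy.\cite{Shapiro} Most recently, Markovi\'c and Schulz-Baldes\cite{MSB} proved a logarithmic lower bound on the spreading in finite random hopping chains, at times tied to the chain length.

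These results concern coherent motion. Ref.\ \onlinecite{OK} treated spatial and temporal disorder separately, and pointed to residual temporal disorder as an obstacle to observing the delocalization. Noise is known to make QWs diffusive.\cite{Ahlbrecht} If the noiseless system is localized, the diffusion constant is of the order of the noise strength,\cite{Moix} as proved for lattice Schr\"odinger and Lindblad equations.\cite{Schenker,FS} We know of no corresponding result at a chiral critical point.

In this work, we determine the weak-noise law of the critical QW. The $\theta_n$ are independent and identically distributed (i.i.d.), with a bounded density supported in a closed subinterval of $(0,\pi/2)$. This includes the box distributions of Ref.\ \onlinecite{OK} with mean $\pi/4$ and any width $0<\delta\theta_s<\pi/2$. The $\varphi_{n,t}$ are i.i.d.\ in both $n$ and $t$ and independent of the $\theta_n$. Their law is either a centered Lorentzian or any symmetric law on $[-\pi/4,\pi/4]$. We set
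\begin{equation}
\ep\equiv1-(\EE\cos\varphi)^2,\quad \Gamma\equiv\ln(1/\ep),\quad \kappa\equiv\ln\Gamma .
\end{equation}
The walker starts in $|0,+\rangle$, where $|n,\pm\rangle\equiv(|n,R\rangle\pm i|n,L\rangle)/\sqrt2$. Let $v(t)$ be its mean-square displacement averaged over both kinds of disorder. Let $\underline D$ and $\overline D$ be the lower and upper limits of $\frac12(1-r)^2\sum_tr^tv(t)$ as $r\uparrow1$.

Our main result is the following theorem. {\it For all sufficiently small $\ep>0$,}
\begin{equation}
\frac{\ep\,\Gamma^{\beta}}{\kappa^{34}}\lesssim\underline D\le\overline D\lesssim\ep\,\Gamma^{\beta}\kappa^{14},
\qquad \beta=\frac{3-\sqrt5}{2}.
\label{main}
\end{equation}
{\it For Lorentzian noise, moreover, $v(t)/2t$ converges to $D=\underline D=\overline D$, and the averaged distribution of $n/\sqrt t$ converges to a Gaussian of variance $2D$.}

Here $\lesssim$, $\gtrsim$, and $\asymp$ hold up to positive constants that depend only on the law of $\theta_n$. The letter $c$ denotes such a constant and may change from line to line. The number $\beta$ is Fisher's magnetization exponent\cite{Fisher95} and a persistence exponent of Sinai's model.\cite{LMF,Cheliotis} We take its value from the theorem of Cheliotis.\cite{Cheliotis} What is new is that it governs a diffusion constant.

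The paper proceeds as follows. Section II expresses the diffusion constant as the conductivity of a resistor network built from $U$. Section III bounds this conductivity from both sides. Section IV contains a discussion and a summary.

\section{Quantum walks with noisy coin operators}

We begin with the symmetry of $U$. Write $U=FM$, where $F$ exchanges $|n,L\rangle$ and $|n+1,R\rangle$, and $M=\bigoplus_n\sigma_xC(\theta_n)$. Both factors are real symmetric involutions, so $MUM=U^{-1}$.

The noisy step is $U_t=U\mathcal N_t$, where $\mathcal N_t=\bigoplus_nC(\varphi_{n,t})$ is diagonal in the basis $|n,\pm\rangle$. The noise average $\Lambda O\equiv\EE_\varphi[\mathcal N_t^\dagger O\mathcal N_t]$ preserves the diagonal matrix elements of $O$. It multiplies elements between different sites by $1-\ep$, and those between $|n,+\rangle$ and $|n,-\rangle$ by $\lambda\equiv\EE\cos2\varphi$.

For Lorentzian noise, $\lambda=1-\ep$. The averaged evolution is then that of a QW measured in this basis with probability $\ep$ before each step, a familiar model of decoherence.\cite{KT} Since $U$ is real, $|n,+\rangle$ and $|n,-\rangle$ generate the same position distribution. Hence the measured positions $X_k$ form a Markov chain with kernel
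\begin{equation}
K(n,m)=\sum_{t\ge1}\ep(1-\ep)^{t-1}\,\tfrac12\|U^t(m,n)\|_{\rm HS}^2 ,
\end{equation}
where $U^t(m,n)$ is a $2\times2$ block. The relation $MUM=U^{-1}$ makes $K$ symmetric, and $K(n,n\pm1)\ge\ep/2$.

A symmetric, irreducible, stationary ergodic kernel with finite second moment obeys an invariance principle under the averaged law.\cite{KipV,DFGW} Its variance per step is\cite{Biskup}
\begin{equation}
\sigma^2=\inf_f\cE(f),\qquad \cE(f)\equiv\EE\sum_mK(0,m)f(m)^2 .
\label{var}
\end{equation}
Here $f(0)=0$, $\EE f(1)=1$, and $f(n+1)-f(n)$ is a bounded function of the environment shifted by $n$. (The formula is usually stated for $f(m)=m+g_m-g_0$ with stationary $g$. By the ergodic theorem, the choice $g_0=-\ell^{-1}\sum_{j=0}^{\ell-1}[f(j)-j]$ approximates any $f$ of our class as $\ell\to\infty$.)

By time $t$ there have been $\ep t+o(t)$ measurements, and the time since the last one has geometric tails. This gives the Gaussian limit with
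\begin{equation}
2D=\ep\sigma^2 .
\label{Dsigma}
\end{equation}
By reversibility, $2X_k$ is the difference of a forward and a backward martingale, plus terms bounded at fixed $\ep$. The Burkholder and Doob inequalities give $\EE\max_{k\le t}X_k^4=O(t^2)$. Uniform integrability then yields $v(t)/2t\to D$.

Next we show that {\it bounded noise and Lorentzian noise with the same $\ep$ have comparable diffusion constants.} Operators that transform covariantly under shifts of the environment form a Hilbert space with the norm
\[
\nn{O}^2\equiv\tfrac12\EE\sum_m\|O(m,0)\|_{\rm HS}^2 .
\]
By stationarity, left and right multiplication by $U$ are commuting unitaries on this space. Put $\mathcal UO\equiv U^\dagger OU$ and $J\equiv U^\dagger\hat nU-\hat n$, with $\hat n$ the position operator. The displacement is a sum of Heisenberg velocities, whose correlation at time distance $k$ is $\langle J,(\mathcal U\Lambda)^kJ\rangle$. Therefore
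\[
\frac{(1-r)^2}{r}\sum_tr^tv(t)=\re\langle J,(1+r\,\mathcal U\Lambda)\Xi\rangle=\langle Z,\Theta Z\rangle,
\]
where $(1-r\,\mathcal U\Lambda)\Xi=J$, $Z\equiv(1+r\Lambda)\Xi$, and $\Theta\equiv(1-r\Lambda)/(1+r\Lambda)$.

Let primes refer to Lorentzian noise. Subtracting the equations for $\Xi$ and $\Xi'$ gives $\nn{\Xi-\Xi'}=\nn{r\Lambda\Xi-r\Lambda'\Xi'}$, that is,
\[
\re\langle Z-Z',\Theta Z-\Theta'Z'\rangle=0 .
\]
For $|\varphi|\le\pi/4$ we have $\lambda\ge0$ and $\ep\le1-\lambda\le2\ep$, so $\Theta'\le\Theta\le4\Theta'$. The Schwarz inequality now bounds the sum of $\langle Z,\Theta Z\rangle$ and $\langle Z',\Theta'Z'\rangle$ by three times their geometric mean. They thus differ by at most a factor of nine, and it suffices to estimate $\sigma^2$.

Finally, we pass to hopping chains by the two-reflection decomposition of Szegedy.\cite{Szegedy} Put $p_n\equiv(1-\sin\theta_n)/2$ and $q_n\equiv1-p_n$. The eigenvectors of $M$ at site $n$ are $(\sqrt{q_n},\sqrt{p_n})$ and $(\sqrt{p_n},-\sqrt{q_n})$. In this basis,
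\begin{equation}
A\equiv(U+U^\dagger)/2=H_+\oplus H_- .
\end{equation}
Both chains have zero diagonal. The hopping between $n$ and $n+1$ is $\sqrt{p_nq_{n+1}}$ in $H_+$ and $\sqrt{q_np_{n+1}}$ in $H_-$. The points $\omega=\pm\pi/2$ correspond to the energy $E=\cos\omega=0$.

For $H_+$ we have
\[
2\sqrt{p_nq_{n+1}}\,|\psi_n\psi_{n+1}|\le\alpha p_n|\psi_n|^2+\alpha^{-1}q_{n+1}|\psi_{n+1}|^2 .
\]
Taking $\alpha=\sqrt{q/p}$ at the largest allowed $p$, and treating $H_-$ likewise, gives $\|H_\pm\|\le E_0<1$. Here $E_0$ is the largest allowed value of $\cos\theta$. Thus $U$ has gaps around $\omega=0,\pi$.

Let $G_\pm(n,m;z)\equiv\langle n|(H_\pm-z)^{-1}|m\rangle$, and define the symmetric stochastic kernels
\begin{equation}
k_\pm(n,m)\equiv\frac\ep\pi\int|G_\pm(n,m;E+i\ep)|^2\,dE .
\label{kdef}
\end{equation}
{\it The following two comparisons hold:}
\begin{align}
\cE(f)&\gtrsim\EE f(1)^2+\EE\sum_m\Big|\langle0|\arctan\frac{H_+}{\ep}|m\rangle\Big|^2f(m)^2,\label{low}\\
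\cE(f)&\lesssim\EE f(1)^2+\sum_\pm\EE\sum_mk_\pm(0,m)f(m)^2 .\label{up}
\end{align}
To see this, let $\nu(d\zeta,d\zeta')$ be the joint spectral measure of $[f,U]$ for left and right multiplication by $U$. Its mass is $\EE f(1)^2$. For $\Phi$ analytic near the unit circle, its Laurent series gives
\[
\nn{[f,\Phi(U)]}^2=\int\Big|\frac{\Phi(\zeta)-\Phi(\zeta')}{\zeta-\zeta'}\Big|^2d\nu .
\]
Summing over $\Phi=\zeta^t$ with the weights in $K$, we obtain
\[
\cE(f)=\int\frac{(2-\ep)\,d\nu}{\ep^2+(1-\ep)|\zeta-\zeta'|^2}.
\]
Equation (\ref{low}) follows because $\arctan(E/\ep)$ is bounded and has Lipschitz constant $1/\ep$.

By Plancherel's theorem, $k_\pm(n,m)$ is the average of $|\langle n|e^{-itH_\pm}|m\rangle|^2$ over $t>0$ with weight $2\ep e^{-2\ep t}$. The last term of Eq.\ (\ref{up}) is therefore
\[
\int\frac{4\delta^2}{4\ep^2+\delta^2}\,\frac{d\nu}{|\zeta-\zeta'|^2},\qquad \delta\equiv\re(\zeta-\zeta').
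\]
If $\zeta$ and $\zeta'$ lie on the same side of the real axis, the gaps imply $|\delta|\asymp|\zeta-\zeta'|$. Otherwise $|\zeta-\zeta'|\gtrsim1$. This proves Eq.\ (\ref{up}).

\section{Disordered QWs}

We now write $H$ for $H_+$ and $\tau_n\equiv\sqrt{p_nq_{n+1}}<1$. All statements carry over to $H_-$ on exchanging $p$ and $q$. The Green function of the restriction $H_I$ to an interval $I$ is denoted by $G_I$.

\subsection{the random potential}

Define $V_0=0$ and $V_{j+1}-V_j=-(-1)^j\ln\tau_j$. Even sites are local minima of $V$ and odd sites are local maxima. Almost surely all values of $V$ are distinct. For $n>0$,
\[
V_n=\frac12\sum_{j=0}^{n-1}(-1)^j\ln\frac{q_j}{p_j}+O(1),
\]
and similarly for $n<0$. Grouping the terms in pairs shows that $V$ is a centered random walk with bounded steps, up to a bounded error. The potential of $H_-$ is $-V+O(1)$.

At imaginary energy $i\eta$, the Green function is expressed by the positive weights
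\begin{equation}
w_j\equiv\eta\exp[-2(-1)^jV_j],\qquad \tau_j^2w_jw_{j+1}=\eta^2 .
\end{equation}
An arbitrary constant may be added to $V$ here. Put $g_j^+\equiv|G_{[j,\infty)}(j,j;i\eta)|$, $g_j^-\equiv|G_{(-\infty,j]}(j,j;i\eta)|$, and $Y_j^\pm\equiv w_j/(\eta g_j^\pm)$. The recursion $1/g_j^+=\eta+\tau_j^2g_{j+1}^+$ and its mirror image become
\begin{equation}
Y_j^\pm=w_j+1/Y_{j\pm1}^\pm .
\end{equation}
In particular, $Y_j^+\le w_j+Y_{j+2}^+$ and $Y_{i-1}^+\le w_{i-1}+1/w_i$. For any $i>j$ of parity opposite to $j$, this gives
\begin{equation}
Y_j^+\le w_j+w_{j+2}+\dots+w_{i-1}+1/w_i ,
\label{Ybound}
\end{equation}
and likewise for $Y_j^-$. We also have
\begin{equation}
\tau_j^2g_j^-g_{j+1}^+=1/(Y_j^-Y_{j+1}^+)\le Y_{j-1}^-Y_{j+2}^+ .
\label{link}
\end{equation}
For $j<k$, the identity $|G(j,k)|=|G(j,j)|\prod_{i=j+1}^k\tau_{i-1}g_i^+$ yields
\begin{equation}
\eta|G(j,k;i\eta)|=\frac{\sqrt{w_jw_k}}{\Delta(Y_j^-,w_{j+1},\dots,w_{k-1},Y_k^+)} .
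\label{cont}
\end{equation}
The continuant $\Delta$ is the sum, over all ways of deleting disjoint pairs of adjacent arguments, of the product of the remaining arguments.

On large scales we replace $V$ by a two-sided Brownian motion $B$, as is done for Sinai's walk.\cite{Devulder} By the Koml\'os--Major--Tusn\'ady theorem,\cite{KMT} there is a coupling and an event $\Omega$ of probability at least $1-\Gamma^{-2}$ on which
\begin{equation}
|V_n-B(x)|\le c_1\kappa\quad\text{for }|n|\le\Gamma^3,\ |x-n|\le5 .
\label{kmt}
\end{equation}
We may also require on $\Omega$ that the range of $B$ exceed $2\Gamma$ on each of $[0,\Gamma^3/2]$ and $[-\Gamma^3/2,0]$.

Follow each half of $B$ away from the origin until its range first equals $h$. Let $[-a,h-a]$ be the set of values then covered by the right half, and $[b-h,b]$ that covered by the left half. Define
\[
d(h)\equiv a(h)+b(h)-h .
\]
For $0\le\alpha\le h$, we have $a(h)\ge\alpha$ exactly when the right half reaches $-\alpha$ before exceeding $h-\alpha$, and similarly for $b$. Reflecting $B\to-B$ changes the sign of $d$. We claim that, {\it for $1\le\mu\le\Gamma/3$,}
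\begin{equation}
\begin{split}
\PP\big(d\ge\mu\text{ on }[3\mu,\Gamma]\big)&\gtrsim(\mu/\Gamma)^\beta,\\
\PP\big(d\le\mu\text{ on }[3\mu,\Gamma]\big)&\lesssim(\mu/\Gamma)^\beta .
\end{split}
\label{pers}
\end{equation}

An $h$-minimum of $B$ is a point from which $B$ rises by $h$ on each side before going lower, and $h$-maxima are defined analogously. They alternate and cut $B$ into slopes. On a downward slope, $B$ stays between its end values, falls in total by at least $h$, and never rises by more than $h$. Corollary 1 of Ref.\ \onlinecite{Cheliotis} states that the slope containing the origin keeps its direction for all $h\in[1,x]$ with probability asymptotic to $(\frac12+\frac{7\sqrt5}{30})x^{-\beta}$.

The direction is given by the sign of $d$, a fact of the kind used by Kesten.\cite{Kesten} Indeed, suppose that the slope is downward and ends at $x_1>0$. Consider the interval of length $h$ whose bottom is the larger of $B(x_1)$ and $\max_{[0,x_1]}B-h$. It contains $0$. The right half of $B$ reaches its bottom without exceeding its top, and the left half reaches its top without falling below its bottom. Hence $d(h)\ge0$. By reflection, an upward slope has $d(h)\le0$. It follows that
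\[
\PP(d>0\text{ on }[3,x])\lesssim x^{-\beta}\lesssim\PP(d\ge0\text{ on }[3,x]).
\]

Now, with probability $1/9$, the right half hits $-2$ before $1$ and the left half hits $2$ before $-1$. The subsequent increments form an independent Brownian motion, which we mark by primes. For $h\ge3$ we then have $a\ge\min(h-1,2+a')$ and $b\ge\min(h-1,2+b')$. Thus $d\ge\min(1,4+d')$, and
\[
\PP(d\ge1\text{ on }[3,x])\ge\tfrac19\PP(d\ge-3\text{ on }[3,x]).
\]
All four probabilities in the last two displays are therefore $\asymp x^{-\beta}$. Scaling and reflection give Eq.\ (\ref{pers}).

\subsection{localization near the critical energy}

We need localization with a length that is polynomial in $\ln(1/|z|)$. Fix $E_1\in(E_0,1)$. We show that, {\it for $h\ge1$, $\im z>0$, and $e^{-h}\le|z|\le E_1$,}
\begin{equation}
(\im z)\,\EE|G(n,m;z)|^2\lesssim|z|^{-1}e^{-c|n-m|/h^5}.
\label{loc}
\end{equation}
The proof adapts the fractional moment method.\cite{AM,Graf}

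{\it Averaging over a few coins.} Let $\im z\ge0$ and let $|z|>0$ stay below a fixed constant smaller than one. We take $I$ finite if $z$ is real. With subscripts indicating which $p_j$ are averaged,
\begin{align}
\EE_{n,n+1}|G_I(n,n;z)|^{1/2}&\lesssim|z|^{-1/2},\label{half}\\
\EE_{n-1,n,n+1}\im G_I(n,n;z)&\lesssim|z|^{-1}\quad(\im z>0).\label{wegner}
\end{align}
To prove these bounds, write $-1/G_I(n,n)=q_nu_-+p_nu_+$, with
\[
u_+=z+q_{n+1}G_{I\cap(n,\infty)}(n+1,n+1)
\]
and $u_-$ its mirror image. They depend only on the coins to the right and to the left of $n$, respectively. If $n+1\notin I$, then $u_+=z$. Otherwise, one more step of the recursion gives
\[
u_+=\frac{z^2-1+p_{n+1}(1+zy)}{z+p_{n+1}y},
\]
with $y$ independent of $p_{n+1}$. The denominator has modulus at most $(1+|zy|)/|z|$, while $|z^2-1|+|1+zy|\gtrsim1+|zy|$.

For complex $\alpha$ and $\alpha'$, the bounded density of $p$ implies
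\[
\PP\big(|\alpha+p\alpha'|\le\delta(|\alpha|+|\alpha'|)\big)\lesssim\delta .
\]
Hence $\PP_{n\pm1}(|u_\pm|\le\delta|z|)\lesssim\delta$. The same inequality gives $\EE_n|G_I(n,n)|^{1/2}\lesssim|u_+|^{-1/2}$, and Eq.\ (\ref{half}) follows.

The density of $p$ is also $\lesssim p(1-p)$, and the Cauchy transform of this weight on $[0,1]$ is $O(1/(1+|p_0|))$ at any point $p_0$. Since $\im G_I(n,n)\ge0$ for all $p_n\in[0,1]$, we get
\[
\EE_n\im G_I(n,n)\lesssim(|u_-|+|u_+|)^{-1}.
\]
Together with $\PP_{n-1,n+1}(|u_-|+|u_+|\le\delta|z|)\lesssim\delta^2$, this proves Eq.\ (\ref{wegner}). In particular, the mean density of eigenvalues of $H_I$ at $E>0$ is $\lesssim|I|/E$.

{\it One block.} For $I=[j,k]$, put
\[
Q_I(z)\equiv|G_I(j,k;z)|=\frac{\tau_j\cdots\tau_{k-1}}{|\det(H_I-z)|}.
\]
The spectrum of $H_I$ is symmetric, and $|z^2-E^2|\ge\big||z|^2-E^2\big|$ for real $E$. Thus $Q_I(z)\le Q_I(|z|)$, and we may work at a real energy $E>0$. There, $\ln Q_I\gtrsim-|I|$. The bound on the eigenvalue density also gives $\PP(Q_I>x)\lesssim|I|/(Ex)$.

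First let $E=e^{-h}$ with $h$ large, and $I=[1,\ell]$ with even $\ell\asymp h^3$. We show that
\begin{equation}
\EE\ln Q_I(E)\le-ch^2 .
\label{block}
\end{equation}
In terms of the positive eigenvalues $e_i$ of $H_I$,
\[
\ln Q_I(E)=\ln Q_I(0)-\sum_i\ln|1-E^2/e_i^2| .
\]
Here $Q_I(0)$ is an alternating product of the $\tau_j$, so that $\EE\ln Q_I(0)=O(1)$.

Place $\asymp h$ separated windows of length $\asymp h^2$ in $I$. By Donsker's theorem, with probability bounded below, a given window contains an even site at which $V$ is $3h$ below its values at both ends. Define $\psi_j=(-1)^{j/2}e^{-V_j}$ on the even sites of such a window, and $\psi_j=0$ elsewhere. Then $H\psi$ vanishes except at the two ends, and $\|H\psi\|\le E^2\|\psi\|$. These trial states have disjoint supports, and so do their images. The mean number of $e_i\le E^2$ is therefore $\gtrsim h$. Each of them contributes at least $h$ to the sum over $i$.

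It remains to bound the negative terms of this sum. Those with $e_i>\sqrt E$ total $O(\ell E)$ in modulus. Those with $|e_i-E|<E/\ell^2$ total $O(1)$ on average, by the bound on the eigenvalue density. Each remaining negative term is $O(\ln h)$ in modulus.

To count the latter, cut $I$ into $O(h^{3/2})$ pieces of even length $O(h^{3/2})$. This is a perturbation of rank $O(h^{3/2})$. On each piece, the nonzero entries of the inverse Hamiltonian have modulus $e^{\pm(V_k-V_j)}$. Except with probability $O(e^{-c\sqrt h})$, the oscillation of $V$ on the piece is below $h/4$, and the piece then has no eigenvalue in $[-\sqrt E,\sqrt E]$. The mean number of $e_i\le\sqrt E$ is thus $O(h^{3/2})$. The negative terms total $O(h^{3/2}\ln h)$ on average, which proves Eq.\ (\ref{block}).

For $E$ in a compact subset of $(0,1)$, we use instead the transfer matrices
\[
T(p)=\frac1{\sqrt{pq}}\begin{pmatrix}E&-q\\p&0\end{pmatrix},
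\]
which propagate $(\sqrt{q_n}\psi_n,\sqrt{p_{n-1}}\psi_{n-1})$. For $p\ne p'$, the matrix $T(p)^{-1}T(p')$ is hyperbolic, with eigendirections $(0,1)$ and $(1,E)$. The matrix $T(p)$ sends these to the different directions $(1,0)$ and $(E,1)$. The generated group is therefore noncompact and preserves no finite set of directions. Under these conditions the Lyapunov exponent $\gamma(E)$ is positive\cite{Furstenberg} and continuous.\cite{FK}

Subadditivity gives $\EE\ln\|T(p_\ell)\cdots T(p_1)\|\ge\ell\gamma(E)$. Up to bounded factors, the entries of this product are $1/Q_I$ times $1$, $G_I(1,1)$, $G_I(\ell,\ell)$, and $G_I(1,1)G_{[2,\ell]}(\ell,\ell)$. Equation (\ref{half}) then yields
\begin{equation}
\EE\ln Q_I(E)\le-\ell\gamma(E)+O(1),
\label{block2}
\end{equation}
uniformly on the compact set.

{\it Many blocks.} Return to $E=e^{-h}$ and take $s=c'h^{-4}$ with small $c'$. We apply $e^x\le1+x+x^2e^{\max(x,0)}$ to $x=s\ln Q_{[1,\ell]}$. The tail bounds above and Eq.\ (\ref{block}) give
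\[
\EE Q_{[1,\ell]}^s\le1-csh^2+O(s^2\ell^2)\le e^{-csh^2/2}.
\]
Split a long interval $I$ into blocks $I_1,I_2,\dots$ of length $\ell$, separated by single sites $n_1,n_2,\dots$. The last block has a length between $1$ and $\ell+1$, and its $s$th moment is $O(1)$. Let $I_i'$ run from the beginning of $I$ to the end of $I_{i+1}$. The resolvent identity gives
\[
Q_I\le\prod_iQ_{I_i}\prod_i|G_{I_i'}(n_i,n_i)| .
\]
We separate the two products by the Schwarz inequality. The factors of the first are independent. In the second, we average over the pairs $(p_{n_i},p_{n_i+1})$ from right to left, noting that earlier factors do not depend on the pair being averaged. By Eq.\ (\ref{half}) and Jensen's inequality, each junction costs $e^{s[h+O(1)]}$, which is dominated by the gain from one block. Hence
\[
\EE Q_I^{s/2}\lesssim e^{-c|I|/h^5}.
\]
On the remaining compact energy range, the same argument applies with Eq.\ (\ref{block2}), a fixed large $\ell$, and a fixed small $s$.

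To conclude, we use the Ward identity
\begin{equation}
(\im z)\sum_k|G(n,k)|^2=\im G(n,n)
\label{ward}
\end{equation}
and the factorization, valid for $n\le k<m$,
\begin{equation}
G(n,m)=-G(n,k)\,\tau_k\,G_{(k,\infty)}(k+1,m).
\label{fact}
\end{equation}
For $m\ge n+3$ and $G'\equiv G_{(n+1,\infty)}$, they imply
\[
(\im z)|G(n,m)|^2\le\im G(n,n)\,\min\{1,|G'(n+2,m)|^2\}.
\]
The minimum does not depend on $p_{n-1}$, $p_n$, or $p_{n+1}$, so Eq.\ (\ref{wegner}) applies to the first factor. The minimum is at most $[Q_{[n+2,m-1]}\,|G'(m,m)|]^{s/4}$. The Schwarz inequality and Eq.\ (\ref{half}) now prove Eq.\ (\ref{loc}). Smaller distances are covered by Eqs.\ (\ref{wegner}) and (\ref{ward}).

For $|z|>E_1$, the Neumann series gives $|G(n,m)|\lesssim|z|^{-1}e^{-c|n-m|}$. Integrating over energy, we find that the part of Eq.\ (\ref{kdef}) with $|E+i\ep|\ge e^{-h}$ satisfies
\begin{equation}
\EE\,k^{(h)}(n,m)\lesssim h\,e^{-c|n-m|/h^5}.
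\label{kh}
\end{equation}
For $h=\Gamma$ this part is the whole kernel.

\subsection{lower bound on the diffusion constant}

We construct a path of low resistance from the singlet bonds of the strong-disorder renormalization group.\cite{Fisher94} No renormalization approximation is involved.

For $x<y$, call the closed interval between $V_x$ and $V_y$ the band of $[x,y]$, and call its length $h$ the height. We say that $[x,y]$ is an {\it arc} if three conditions hold:
\begin{enumerate}
\item[(i)] $V$ stays in the band on $[x,y]$.
\item[(ii)] To the right of $y$, it first leaves the band through the end $V_x$.
\item[(iii)] To the left of $x$, it first leaves the band through the end $V_y$.
\end{enumerate}
The {\it span} of the arc consists of the sites strictly between these two exit points. The minimum of an arc and an exit through the bottom occur at even sites. The maximum and an exit through the top occur at odd sites. The set of arcs is stationary, since a shift by one site only reflects $V$ and adds a constant.

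{\it Arcs do not cross.} Suppose that $[x,y]$ and $[x',y']$ are arcs with $x<x'\le y<y'$, and, say, $V_x<V_y$. If $V_{x'}<V_{y'}$, then after $y$ the potential exceeds $V_y$ while staying above $V_{x'}>V_x$. This violates (ii). If $V_{x'}>V_{y'}$, then (i) forces $x'=y$. The two bands share their top, and condition (ii) for $[x,y]$ is incompatible with (ii) for $[y,y']$ when $V_{y'}>V_x$. When $V_{y'}<V_x$, the two conditions (iii) are incompatible.

{\it The link $(0,1)$ is covered by an arc of height at most $\Gamma$, except with probability $\lesssim(\kappa/\Gamma)^\beta$.} Take $\mu=4c_1\kappa$. By Eq.\ (\ref{pers}), we may assume that $\Omega$ occurs and that $d(h)>\mu$ for some $h\le\Gamma$. Consider the interval $[\alpha_*,\alpha_*+h]$ with $\alpha_*=-a+d/2$. By Eq.\ (\ref{kmt}), it contains $V_0<V_1$. The potential leaves it through the bottom on the right and through the top on the left.

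For $\alpha\in[\alpha_*,V_0]$, let $m_+(\alpha)$ be the maximum of $V_1,V_2,\dots$ before the first value below $\alpha$. For $\alpha'\in[V_1,\alpha_*+h]$, let $m_-(\alpha')$ be the minimum of $V_0,V_{-1},\dots$ before the first value above $\alpha'$. The map $m_-\circ m_+$ is nondecreasing, takes finitely many values, and maps $[\alpha_*,V_0]$ into itself. It therefore has a fixed point. The sites at which the corresponding minimum and maximum are attained form the required arc.

Call an arc {\it regular} if its height is at most $\Gamma$, its span has at most $3\Gamma^3$ sites, and at most $N\equiv c_2\kappa^3$ of these have $V$ within $3\kappa$ of an end of the band. For large $c_2$, all arcs of height at most $\Gamma$ over $(0,1)$ are regular, except with probability $O(\Gamma^{-2})$.

Indeed, on $\Omega$ their spans lie in $[-\Gamma^3,\Gamma^3]$. Fix a starting site there, and an integer level $l$ within $\Gamma+1$ of the starting value, measured relative to that value. Whenever $V\in[l,l+3\kappa+1]$, the conditional probability of falling below $l$ within $\lceil\kappa^2\rceil$ steps is bounded below. More than $N/2$ visits to this strip before falling below $l$ thus have probability at most $\Gamma^{-6}$. The upper end of the band is treated in the same way. A union bound over the $O(\Gamma^4)$ choices completes the argument.

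Consequently, the density $\varrho_0$ of links not covered by any regular arc satisfies
\begin{equation}
\varrho_0\lesssim(\kappa/\Gamma)^\beta .
\label{rho0}
\end{equation}

We next show that {\it the ends of a regular arc are joined with resistance $\lesssim N^{11}$} in the network with conductances $|\langle j|\arctan(H/\ep)|k\rangle|^2$. For odd $k-j$, $G(j,k;i\eta)$ equals $\langle j|H/(H^2+\eta^2)|k\rangle$. This is real and, by Eq.\ (\ref{cont}), never zero. Its sign is thus independent of $\eta$, and
\begin{equation}
|\langle j|\arctan(H/\ep)|k\rangle|=\int_\ep^\infty|G(j,k;i\eta)|\,d\eta .
\label{arctan}
\end{equation}

Shift $V$ so that the band is $[-h/2,h/2]$, and take $e^{-h}\le\eta\le2e^{-h}$. In the span, $e^{-2\delta_j}\le w_j\le2e^{-2\delta_j}$. Here $\delta_j$ is the distance of $V_j$ from the bottom of the band for even $j$, and from the top for odd $j$. The weights in the span sum to $O(N)$. At $x$, $y$, and the two exit points, $w\ge1$. Every $j\in[x,y]$ has one of these four points, of parity opposite to $j$, on each side. Equation (\ref{Ybound}) therefore gives $Y_j^\pm\lesssim N$.

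Call $j\in[x,y]$ active if $\delta_j\le\ln N$. There are at most $N$ active sites, including $x$ and $y$, and each has $w_j\ge N^{-2}$. The inactive sites have total weight $O(N\cdot N^{-2}+\Gamma^{-3})=O(1/N)$.

Join two active sites of opposite parity if all active sites between them have a common parity. The active sites form at least two runs of equal parity, and every site of a run is joined to the nearest site of each adjacent run. The resulting graph is connected.

For a joined pair $j<k$, let $\Sigma_e$ and $\Sigma_o$ be the total weights of the even and odd sites strictly between them. One is $O(N)$ and the other is $O(1/N)$. In each term of a continuant, the surviving arguments alternate in parity. The denominator of Eq.\ (\ref{cont}) is therefore at most
\[
(1+Y_j^-)(1+Y_k^+)(1+\Sigma_e+\Sigma_o)\,e^{\Sigma_e\Sigma_o}\lesssim N^3 .
\]
Thus $\eta|G(j,k;i\eta)|\gtrsim N^{-5}$. By Eq.\ (\ref{arctan}), the pair has conductance $\gtrsim N^{-10}$. A path of at most $N$ such pairs leads from $x$ to $y$, as claimed.

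Now tile the line with the maximal regular arcs and the uncovered links. Since arcs do not cross, each maximal arc is followed by an uncovered link. The density of tiles is thus at most $2\varrho_0$. Let $\chi$ indicate that a tile begins at $0$, and let $y$ be its right end. Stationarity and the Schwarz inequality give
\[
1=\EE f(1)=\EE[\chi f(y)]\le\{2\varrho_0\,\EE[\chi f(y)^2]\}^{1/2}.
\]
Give nearest-neighbor links an additional unit conductance. On every tile, the squared increment of $f$ is then $\lesssim N^{11}$ times the energy dissipated inside the tile. Different tiles use different edges, so Eq.\ (\ref{low}) gives $\EE[\chi f(y)^2]\lesssim N^{11}\cE(f)$. With Eq.\ (\ref{rho0}), we conclude that
\begin{equation}
\sigma^2\gtrsim(\varrho_0N^{11})^{-1}\gtrsim\Gamma^\beta\kappa^{-34}.
\label{lower}
\end{equation}

\subsection{upper bound on the diffusion constant}

For the opposite inequality, we choose an $f$ that changes only at links which long bonds rarely cross. Let $\eta_0=e^{-h_0}$ be a power of $1/2$ with $h_0\asymp\kappa$, to be fixed shortly. Call the link $(x,x+1)$ {\it weak} if
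\begin{equation}
\tau_x^2g_x^-g_{x+1}^+\le\Gamma^{-60}\quad\text{for all }\eta\in[\ep,\eta_0].
\label{weak}
\end{equation}
Call $x$ a {\it bottleneck} if, for each of the two chains, one of the links $(x,x+1)$ and $(x+1,x+2)$ is weak.

{\it The density $\varrho$ of bottlenecks satisfies $\varrho\gtrsim\Gamma^{-\beta}$.} To see this, work on $\Omega$ with $\eta=e^{-h}$ and $h\le\Gamma$. Apply Eq.\ (\ref{Ybound}) to $Y_3^+$, with $i$ an even site within distance five of the point where $B$ attains $-a(h)$. Up to that point, $B\le h-a$. Every term on the right side is therefore at most $\Gamma^{2c_1}e^{h-2a}$, and there are at most $\Gamma^3$ terms. The left half is treated in the same way. For a constant $c_3$, we obtain
\[
Y_3^+\le\Gamma^{c_3}e^{h-2a},\qquad Y_0^-\le\Gamma^{c_3}e^{h-2b}.
\]
By Eq.\ (\ref{link}), the left side of Eq.\ (\ref{weak}) at $x=1$ is at most $\Gamma^{2c_3}e^{-2d(h)}$.

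For $H_-$ the potential is reflected, which exchanges the two parities. The same bounds then hold for $Y_2^+$ and $Y_{-1}^-$, and hence for the link at $x=0$. Choose $\mu=(c_3+30)\kappa$, and let $\eta_0$ be the largest power of $1/2$ below $e^{-3\mu}$. On $\Omega$, the origin is a bottleneck whenever $d\ge\mu$ on $[3\mu,\Gamma]$. The claim follows from Eq.\ (\ref{pers}).

For either chain, let $k^{\rm low}\equiv k-k^{(h_0)}$ be the low-energy part of the kernel. We show that {\it low-energy states rarely cross a weak link}: for $n<x<m$,
\begin{equation}
\EE\big[\mathbf 1\{(x,x+1)\text{ is weak}\}\,k^{\rm low}(n,m)\big]\lesssim\Gamma^{-19}.
\label{cross}
\end{equation}
Take $x=0$, and write $H_R$ and $G_R$ for the chain on $[1,\infty)$. With $z=E+i\ep$, divide the low energies into $O(\Gamma)$ shells $\eta/2<|z|\le\eta$, where $\eta\in[\ep,\eta_0]$ is a power of $1/2$. In one shell, put $\phi\equiv(H_R-i\eta)^{-1}|1\rangle$, so that $\|\phi\|^2=g_1^+/\eta$. The resolvent identity reads
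\[
G_R(m,1;z)=\phi_m+(z-i\eta)\langle m|(H_R-z)^{-1}|\phi\rangle .
\]
The last matrix element is the Stieltjes transform of a measure of total variation at most $\|\phi\|$. On any horizontal line, such a transform exceeds $y$ in modulus only on a set of length $\lesssim\|\phi\|/y$.\cite{Loomis} Hence the set $\mathcal R$ of energies in the shell with $|G_R(m,1;z)|>\Gamma^{20}\|\phi\|$ has length $\lesssim\eta\Gamma^{-20}$.

On $\mathcal R$ we use $\ep|G(n,m)|^2\le\im G(n,n)$. The set $\mathcal R$ depends only on the $p_j$ with $j\ge1$, whereas $n+1\le0$. Dropping the indicator and applying Eq.\ (\ref{wegner}), we find a mean contribution $\lesssim\Gamma^{-20}$.

Outside $\mathcal R$, Eqs.\ (\ref{ward}) and (\ref{fact}) give
\[
\ep|G(n,m;z)|^2\le\Gamma^{40}\,\tau_0^2\,\frac{g_1^+}{\eta}\,\im G(0,0;z).
\]
For $\eta\ge\ep$, a comparison of Poisson kernels shows that
\[
\int_{-\eta}^\eta\im G(0,0;E+i\ep)\,dE\lesssim\eta\im G(0,0;i\eta)\le\eta g_0^- .
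\]
At a weak link, this contribution is therefore also $\lesssim\Gamma^{-20}$. Summing over the shells proves Eq.\ (\ref{cross}).

Let $f$ increase by $1/\varrho$ across $(x,x+1)$ when $x$ is a bottleneck, and be constant otherwise. This $f$ is allowed in Eq.\ (\ref{var}), and $\EE f(1)^2=1/\varrho$. For $m>0$, $\mathcal Z(m)\equiv\varrho f(m)$ counts the bottlenecks in $[0,m)$. By symmetry and stationarity, Eq.\ (\ref{up}) requires only a bound on $\EE\sum_{m>0}k(0,m)\mathcal Z(m)^2$ for each chain. Put $\ell_0\equiv\lceil\kappa^7\rceil$.

Since $k$ is stochastic, the terms with $m\le\ell_0$ sum to at most $\EE\mathcal Z(\ell_0)^2\le\ell_0^2\varrho$. For $m>\ell_0$, write $\mathcal Z=\mathcal Z_{\rm end}+\mathcal Z_{\rm in}$, where $\mathcal Z_{\rm end}$ counts the bottlenecks at $0$ and $m-1$. Then $\mathcal Z^2\le2\mathcal Z_{\rm end}^2+2\mathcal Z_{\rm in}^2$. The end terms contribute $O(\varrho)$, because $k$ is doubly stochastic and stationary.

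For the inner terms with $m>\Gamma^6$, Eq.\ (\ref{kh}) with $h=\Gamma$ gives $O(\Gamma^{-1})$. For $\ell_0<m\le\Gamma^6$, the part $k^{(h_0)}$ also gives $O(\Gamma^{-1})$, since $\ell_0/h_0^5\asymp\kappa^2$. For the part $k^{\rm low}$, we use $\mathcal Z_{\rm in}^2\le m\mathcal Z_{\rm in}$. Each inner bottleneck supplies a weak link to which Eq.\ (\ref{cross}) applies, so the contribution is
\[
\lesssim\sum_{m\le\Gamma^6}m^2\,\Gamma^{-19}\lesssim\Gamma^{-1}.
\]
As $\varrho\gtrsim\Gamma^{-\beta}\ge\Gamma^{-1}$, we arrive at
\begin{equation}
\sigma^2\le\cE(f)\lesssim\ell_0^2/\varrho\lesssim\Gamma^\beta\kappa^{14}.
\label{upper}
\end{equation}
Equations (\ref{Dsigma}), (\ref{lower}), and (\ref{upper}), together with the comparison of noises in Sec.\ II, prove Eq.\ (\ref{main}).

\section{Discussion and Summary}

We first compare Eq.\ (\ref{main}) with the usual estimate of noise-induced diffusion, in which the walker makes an independent jump after each coherence time $1/\ep$. This estimate corresponds to the trial function $f(m)=m$, for which $\cE$ is the time-averaged mean-square displacement of the noiseless QW. The critical distribution predicted in Ref.\ \onlinecite{Bagrets} has weight of order $\Gamma^{-2}$ at distance $\Gamma^2$, and would thus suggest $D\sim\ep\Gamma^2$. The theorem shows that this estimate has the wrong exponent. Long bonds carry the walker back and forth between fixed places, and the net transport is limited by the links that none of them covers.

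The same trial function gives information on the noiseless QW. By Eqs.\ (\ref{lower}), (\ref{up}), and (\ref{kh}), its time-averaged mean-square displacement diverges, but is $O(\Gamma^{16})$ at time $1/\ep$. This confirms the absence of complete localization found in Ref.\ \onlinecite{OK}. It also shows that the power law seen there at finite times cannot persist, in agreement with the predicted logarithmic spreading.\cite{BAK,Bagrets}

Several questions remain open. We have not optimized the powers of $\ln\ln(1/\ep)$, and we do not know whether they can be removed. For non-Lorentzian noise we bound the upper and lower Abel limits without proving that they coincide. Our noise is independent from site to site, so a single fluctuating angle shared by all sites is not covered. The proof also uses the gaps at $\omega=0,\pi$. At $\delta\theta_s=2\pi$, where these energies become critical as well,\cite{OK} a second family of arcs appears and the exponent may change.

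In summary, we have determined the weak-noise diffusion of two-state chiral QWs with static disorder in the gapped phase. The Anderson transitions at $\omega=\pm\pi/2$ produce nested long bonds, and the density of the links left uncovered by these bonds fixes the resistance. As a result, $D/\ep=[\ln(1/\ep)]^{(3-\sqrt5)/2+o(1)}$. The criticality of the coherent QW thus remains visible in the diffusion constant, at times far beyond the coherence time.

\end{document}
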